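\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\begin{document}
\title{On a conjecture of Grothendieck: Galois sections of finite support over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grothendieck conjectured that every Galois section of a hyperbolic curve over a number field comes from a rational point or a cusp. We treat the sections of $\PP^1-\{0,1,\infty\}$ whose Kummer classes have finite support, over an arbitrary number field. We deduce the conjecture for them from the $p$-adic Schanuel conjecture and the $p$-adic section conjecture, proofs of both of which were announced by OpenAI in 2026. From the first of these alone we deduce that, over every number field, finite descent is the only obstruction to integral points on hyperbolic curves of genus 0 and 1, and on affine hyperelliptic and modular curves.
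\end{abstract}

Let $Y$ be a smooth geometrically connected curve over a field $k$ of characteristic zero, with smooth completion $Y^c$. A {\it section} of $Y$ is a continuous splitting $s$ of $\pi_1(Y)\to G_k$, taken up to conjugation by the geometric fundamental group. We say that $s$ {\it lies over} $y\in Y^c(k)$ if its image is contained in a decomposition group of $y$. It is then called {\it geometric} if $y\in Y$, and {\it cuspidal} otherwise. The curve is {\it hyperbolic} if its Euler characteristic is negative.

\begin{conj}(Grothendieck, cf. [S1]) Every section of a hyperbolic curve over a number field is geometric or cuspidal.
\end{conj}

The analogue for proper curves over $p$-adic fields has been announced by OpenAI [O1], so what remains is to pass from local points to a global one. By a theorem of Harari and Stix [HS], an adelic point survives descent by all torsors under finite group schemes if and only if its local sections are the restrictions of a single global section. One therefore expects finite descent to cut out exactly the rational points. This was studied by Stoll [St] for projective curves, and the corresponding questions for integral points were taken up by Harari and Voloch [HV].

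Helm and Voloch [HeV] treated the existence of integral points on twists of modular curves over $\Q$. Betts, Kumpitsch and L\"udtke [BKL] reduced the problem over $\Q$ to a conjecture of Kim, and settled it for the thrice-punctured line over $\Z[1/2]$. Over general number fields there are results of Patrikis, Voloch and Zarhin [PVZ] which assume, among other things, the Fontaine--Mazur conjecture. The result closest to ours is due to Stix [S2].

\begin{thm}(Stix) Over a totally real or imaginary quadratic field, every birationally adelic section of a hyperbolic curve is geometric or cuspidal.
\end{thm}

Birationally adelic sections are those which lift to the absolute Galois group of the function field, with local points subject to an integrality condition at almost all places. The totally real case goes through the modularity of two-dimensional Galois representations, which is not available over a general number field.

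\section{The theorem about the punctured line}

Throughout, $K$ is a number field and $X=\PP^1-\{0,1,\infty\}$, with co-ordinate $x$. Places are finite places, and `almost all' means all but finitely many. The restriction of a section $s$ to $G_{K_v}$ is written $s_v$.

The roots of an invertible function $u$ on a curve $Y$ over $k$ define a class in $H^1(\pi_1(Y),\Zh(1))$. Its pull-back by a section $s$ is the {\it Kummer class}
$$\kappa_s(u)\in H^1(k,\Zh(1))=\varprojlim_m k^*/k^{*m}.$$
We write this group additively, and denote the class of $\beta\in k^*$ by $\kappa(\beta)$. A discrete valuation of $k$ extends to a homomorphism from this group to $\Zh$. A section $s$ of $X$ over $K$ has {\it finite support} if
$$\ord_v\,\kappa_s(x)=\ord_v\,\kappa_s(1-x)=0 \quad\mbox{for almost all } v.$$
Every geometric section has finite support.

Our input from transcendental number theory is the following statement.

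\begin{conj}($p$-adic Schanuel conjecture) Let $p$ be any prime, and let $z_1,\dots,z_n\in\C_p$ be linearly independent over $\Q$, with $|z_i|<p^{-1/(p-1)}$. Then $\Q(z_1,\dots,z_n,\exp z_1,\dots,\exp z_n)$ has transcendence degree at least $n$.
\end{conj}

A proof of conjecture 2 was announced by OpenAI in December 2026 [O2]. See the report in [A1], and [A2] for the case of logarithms of algebraic numbers. We know the announcement through these reports, and have checked neither its proof nor that of [O1]. We therefore keep both statements as explicit hypotheses. The results below are unconditional provided that these announcements are correct.

\begin{thm} Assume conjecture 2. Let $K$ be any number field, and $s$ a section of $X$ over $K$ of finite support. If $s_v$ is geometric or cuspidal for almost all $v$, then $s$ is geometric or cuspidal.
\end{thm}

\begin{cor} Assume conjecture 2, and the theorem of [O1] that every section of a smooth proper curve of genus at least 2 over a finite extension of $\Q_p$ is geometric. Then conjecture 1 holds for all sections of $X$ of finite support, over every number field.
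\end{cor}

\begin{cor} Assume conjecture 2. Let $Y$ be a smooth geometrically connected curve over $K$. Suppose that some connected finite \'etale cover of $Y_{\overline K}$ has a non-constant morphism to $X$. If an adelic point $(y_v)$ of $Y$ survives descent by all torsors under finite group schemes, then there is $y\in Y(K)$ with $y_v=y$ for all finite $v$. In particular, finite descent is the only obstruction to the existence of $S$-integral points on a model of $Y$.
\end{cor}

\head{Remark 1:} Corollary 2 applies to the following curves.
\begin{itemize}
\item Hyperbolic curves of genus 0.
\item Affine curves of genus 1. Take a puncture as origin and pull back by multiplication by 2. The Weierstrass co-ordinate then omits four values.
\item The affine curves $y^2=g(t)$, with $g$ separable of degree at least 3. Following Siegel, adjoin $r_i=\sqrt{t-a_i}$ for three roots $a_i$ of $g$, and use $(r_1-r_2)/(r_1-r_3)$.
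\item Modular curves attached to torsion-free subgroups of finite index in ${\rm PSL}_2(\Z)$, and their twists. Use the $\lambda$-function.
\item Every sufficiently small open subset of any curve.
\end{itemize}

\head{Remark 2:} We do not prove conjecture 1 for all sections of $X$. Finite support is what places us in a finitely generated group of units, and the argument does not work without it.

\head{Remark 3:} The proof is a form of Skolem's $p$-adic method. Applying this method on Kummer covers of large prime degree is an idea of Poonen [P] and Triantafillou [Tr], who use it towards the finiteness of integral points. Here we must show that the $p$-adic points it leaves are algebraic, and lie in a finite set independent of $p$. For this we replace $p$-adic logarithms by real ones in a matrix of linear forms, as in the standard deduction of Leopoldt's conjecture from conjecture 2.

\head{Remark 4:} The following standard facts, cf. [S1], will be used freely. Suppose that $s$ lies over $y$. Its image under a non-constant map of curves lies over the image of $y$. Any lift of $s$ to a finite \'etale cover lies over a rational point above $y$. If $u$ has neither a zero nor a pole at $y$, then $\kappa_s(u)=\kappa(u(y))$. Finally, any section lifts to a given geometrically connected finite \'etale cover after a finite extension of the ground field.

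\head{Example 1:} Let $F$ be a CM field. Then $u/\bar u$ is a root of unity in $F$ for every unit $u$, and hence for every $u$ in the closure of the units in $(F\otimes\Q_p)^*$. If both $x$ and $1-x$ lie in this closure, we get two linear equations for $x$ and $\bar x$, so either $x=\bar x$ or $x\in F$. A general number field has no such involution. Proposition 1 below is a substitute for it.

\section{Some lemmas about sections}

The lemmas of this section do not use conjecture 2. The first two adapt Stoll's argument for finite subschemes [St], together with Tamagawa's use of neighbourhoods of a section [T]. We give proofs because we have no information at finitely many places.

Let $A$ be ${\mathbb G}_m$ or an abelian variety over $K$, and $TA=\varprojlim A[m]$. The Kummer map $\kappa:A(K_v)\to H^1(K_v,TA)$ is injective. The exact sequences $0\to TA\to TA\to A[m]\to0$ show that the torsion classes in $H^1(K,TA)$ are the Kummer classes of the torsion points of $A(K)$.

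\begin{lemma} Let $b_1,\dots,b_n\in H^1(K,TA)$. Suppose that for almost every $v$, at least one $b_i$ vanishes in $H^1(K_v,TA)$. Then some $b_i$ is torsion.
\end{lemma}

\head{Proof :} Let $H$ be the kernel of the action of $G_K$ on $TA$. Each $b_i$ restricts to a continuous homomorphism $H\to TA$.

Suppose that $g\in H$ is killed by none of these. Choose $m$ such that all the $b_i(g)$ are nonzero in $A[m]$. Choose a finite Galois extension $E/K$, containing $K(A[m])$, such that cocycles representing the $b_i$ modulo $m$ factor through $\Gal(E/K)$. By Chebotarev's theorem, infinitely many $v$ have a decomposition group whose image in $\Gal(E/K)$ is generated by $g$. Such a group acts trivially on $A[m]$, and every $b_i$ restricts to a nonzero homomorphism on it. This contradicts the hypothesis.

So $H$ is the union of the kernels of the $b_i$. One of these closed subgroups has positive Haar measure, hence finite index. As $TA$ is torsion-free, the corresponding $b_i$ vanishes on $H$, and so comes from $H^1(G_K/H,TA)$.

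There is $N\geq1$ such that $G_K/H$ contains the homothety $u^N$ for every $u\in\Zh^*$. This is clear for ${\mathbb G}_m$, and is a theorem of Serre for abelian varieties, cf. [W]. Since $u^N$ is central, $u^N-1$ kills $H^1(G_K/H,TA)$. Choose $u$ with $u_\ell^N\neq1$ for all primes $\ell$, and $u_\ell^N\not\equiv1$ mod $\ell$ for $\ell>N+1$. Then $u^N-1$ is a nonzero integer times a unit of $\Zh$, and the lemma follows.

\vspace{3mm}

Let $s$ be a section of a hyperbolic curve $Y$ over $k$. The open subgroups $H$ of $\pi_1(Y)$ containing $s(G_k)$ correspond to geometrically connected finite \'etale covers $Y_H$, each with a lift of $s$. The intersection of these subgroups is $s(G_k)$, so $Y_H$ has genus at least 2 for all small $H$.

Suppose that we have a compatible system of points in the $Y_H^c(k)$, lying above $y\in Y^c(k)$. Choose a point above this system in the normalisation of $Y^c$ in the universal cover. Its stabiliser in $s(G_k)$ maps onto $G_k$, and so is all of $s(G_k)$. Thus $s$ lies over $y$.

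\begin{lemma} Let $s$ be a section of a hyperbolic curve $Y$ over $K$, and $Z\subset Y^c$ a finite subscheme. Suppose that for almost all $v$, $s_v$ lies over a point $y_v\in Z(K_v)$. Then $s$ lies over a point $y\in Y^c(K)$, and $y_v=y$ for almost all $v$.
\end{lemma}

\head{Proof :} Take $H$ with $Y_H$ of genus at least 2, and let $Z_H$ be the inverse image of $Z$ in $Y_H^c$. For almost all $v$, the lift of $s_v$ lies over a point $y_{H,v}\in Z_H(K_v)$ above $y_v$. Let $L/K$ be a finite Galois extension over which all points of $Z_H$ are rational, and use one of them to embed $Y_H^c$ in its Jacobian $J$ over $L$.

The lift of $s$ gives a class $b\in H^1(L,TJ)$ whose restriction at almost every place $w$ is $\kappa(y_{H,v})$, where $w|v$. Lemma 1, applied to the classes $b-\kappa(z)$ for $z\in Z_H(L)$, shows that $b=\kappa(P)$ for some $P\in J(L)$. Therefore $y_{H,v}=P$ in $J(L_w)$ for almost all $w$. So $P$ lies in $Z_H$ and is fixed by almost all decomposition groups in $\Gal(L/K)$. Hence $P\in Z_H(K)$.

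The image $y\in Y^c(K)$ of $P$ equals $y_v$ for almost all $v$, and so does not depend on $H$. The sets of $K$-points of $Y_H^c$ above $y$ are thus finite and non-empty. Their inverse limit is non-empty, and $s$ lies over $y$.

\begin{lemma} Let $k$ be a finite extension of $\Q_\ell$. Let $g\in{\cal O}_k[y]$ be non-constant, with unit leading coefficient and with all its roots in $k$. Let $s$ be a section of ${\mathbb A}^1-\{g=0\}$ lying over $b\in\PP^1(k)$, with $\ord\,\kappa_s(g)=0$. If $b$ is a cusp, assume that distinct roots of $g$ have distinct reductions. Then $\ord\,\kappa_s(y-a)=0$ for every root $a$ of $g$.
\end{lemma}

\head{Proof :} If $b$ is not a cusp, then $g(b)$ is a unit. So $b$ is integral, and every $b-a$ is a unit.

If $b$ is a root of $g$, then $\kappa_s(y-a)=\kappa(b-a)$ has valuation 0 for each root $a\neq b$. Since $\Zh$ is torsion-free, the hypothesis on $\kappa_s(g)$ gives the same for $a=b$.

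If $b=\infty$, all the $\kappa_s(y-a)$ are equal, because $(y-a)/(y-a')$ takes the value 1 at $\infty$. Their common valuation is again 0.

\section{Closures of groups of units}

From now on we assume conjecture 2. We use it in the following form. If $\epsilon_1,\dots,\epsilon_n$ are units of $\Qb_p$ whose logarithms are linearly independent over $\Q$, then the $\epsilon_i$ and the $\log_p\epsilon_i$ together generate a field of transcendence degree at least $n$. This follows because $\exp(N\log_p\epsilon_i)=\epsilon_i^N$ for a suitable integer $N\geq1$. Recall also that a unit of $\Qb_p$ has logarithm 0 only if it is a root of unity.

We regard $\Qb$ as a subfield of $\C$, with complex conjugation $a\mapsto\bar a$. Let $F$ be a finite product of number fields, and $S$ a finite set of prime numbers. We use the following notation.
\begin{itemize}
\item $U$ is the group of elements of $F^*$ which are units at all places not above $S$, and $\nu$ is the number of places of $F$ above $S$.
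\item $\Sigma$ is the set of ring homomorphisms $\tau:F\to\Qb$. Complex conjugation $\tau\mapsto\bar\tau$ induces an involution $c$ of $\Q^\Sigma$.
\item $\Gamma$ is the group of elements of $\Qb^*$ having a positive power in the group generated by all the $\tau(U)$. It has finite rank.
\end{itemize}
Given an embedding $\iota:\Qb\to\Qb_p$, which we treat as an inclusion, each $\tau\in\Sigma$ extends to $F\otimes\Q_p\to\Qb_p$. We write $e_\tau$ for the image of $e$.

\begin{prop} There is a subgroup $M\subset\Z^\Sigma$ of corank at most $\nu$, depending only on $F$ and $S$, with the following property. Let $p\notin S$, let $\iota$ be any embedding, and let $e$ lie in the closure of $U$ in $(F\otimes\Q_p)^*$. Let $t$ be the transcendence degree of the field generated by the $e_\tau$.

(a) The numbers $e_\tau/e_{\bar\tau}$ generate a group of rank at most $\nu+t$ modulo $\Qb^*$.

(b) If $t=0$, then $\prod_\tau(e_\tau/e_{\bar\tau})^{m_\tau}\in\Gamma$ for every $m\in M$.
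\end{prop}

\head{Proof :} Let $u_1,\dots,u_r$ be a basis of $U$ modulo torsion, and let $\gamma_1,\dots,\gamma_k\in\Gamma$ be a basis of $\Gamma\otimes\Q$. Write $\tau(u_j)=\prod_i\gamma_i^{a_{\tau ji}}$ in $\Gamma\otimes\Q$. Consider the matrix of linear forms
$$A(T)=\Bigl(\sum_{i=1}^k a_{\tau ji}T_i\Bigr)_{\tau\in\Sigma,\ 1\leq j\leq r}.$$
For a subspace $V\subset\Q^\Sigma$, let $[A(T)|V]$ be the matrix obtained by appending a basis of $V$ as further columns. Taking ranks over $\Q(T_1,\dots,T_k)$, put
$$\rho(V)=\rank[A(T)|V]-\rank A(T).$$

Substitute the real numbers $\log|\gamma_i|$ for the $T_i$. Then $A(T)$ becomes $(\log|\tau(u_j)|)$. Its columns are fixed by $c$. By Dirichlet's unit theorem they span a space of dimension at least $r-\nu$, the rank of the group of ordinary units. Since ranks cannot increase under substitution,
$$r+\rho(V)\ \geq\ \rank[A(T)|V]\ \geq\ r-\nu+\dim\,(1-c)V.$$
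Hence
\begin{equation}
\dim\,(1-c)V\leq\nu+\rho(V).
\end{equation}

Let $V_0$ be the space of those vectors in $\Q^\Sigma$ which lie in the column span of $A(T)$ over $\Q(T_1,\dots,T_k)$. Let $M\subset\Z^\Sigma$ be the annihilator of $(1-c)V_0$. As $\rho(V_0)=0$, it has corank at most $\nu$ by (1). Its definition involves neither $p$ nor $\iota$.

Now put $\lambda_i=\log_p\gamma_i$. The $\gamma_i$ are multiplicatively independent algebraic numbers, and are $p$-adic units since $p\notin S$. By conjecture 2 the $\lambda_i$ are algebraically independent, so substituting $\lambda$ for $T$ preserves ranks. Let $\Lambda$ be the $\Q$-span of the $\lambda_i$. By continuity of the logarithm, the vector $z=(\log_p e_\tau)_\tau$ is a $\Z_p$-linear combination of the columns of $A(\lambda)$.

Among the co-ordinates of $z$, choose a basis $\omega_1,\dots,\omega_n$ of their $\Q$-span modulo $\Lambda$. Then
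\begin{equation}
z=z_0+\omega_1v_1+\cdots+\omega_nv_n,\qquad z_0\in\Lambda^\Sigma,\quad v_h\in\Q^\Sigma.
\end{equation}
Let $V$ be the span of the $v_h$. Apply to (2) all the row vectors over $\Q(\lambda)$ which annihilate the columns of $A(\lambda)$. They annihilate $z$, so we obtain a system of linear equations for $\omega_1,\dots,\omega_n$ over $\Q(\lambda)$ whose homogeneous part has rank $\rho(V)$. Therefore $\Q(\lambda,\omega)$ has transcendence degree at most $k+n-\rho(V)$.

Adjoining the $\gamma_i$ and the $e_\tau$ raises the transcendence degree by at most $t$. The $k+n$ logarithms $\lambda_i,\omega_h$ are linearly independent over $\Q$, so conjecture 2 gives $k+n\leq k+n-\rho(V)+t$, that is,
\begin{equation}
\rho(V)\leq t.
\end{equation}

If $m\in\Z^\Sigma$ annihilates $(1-c)V$, then (2) shows that $\sum_\tau m_\tau(z_\tau-z_{\bar\tau})\in\Lambda$, and hence that $\prod_\tau(e_\tau/e_{\bar\tau})^{m_\tau}\in\Gamma$. By (1) and (3), these $m$ form a subgroup of corank at most $\nu+t$. This proves $(a)$. If $t=0$, then (3) gives $V\subset V_0$, so every $m\in M$ annihilates $(1-c)V$. This proves $(b)$.

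\vspace{3mm}

In what follows, straight lines in $\C$ count as circles.

\begin{lemma} Let $D\subset\Qb$ be a finite set, and $E$ a finitely generated extension of $\Qb$. Let $\eta,\eta'\in E$ be not both constant, with $\eta\neq a$ and $\eta'\neq\bar a$ for all $a\in D$. Suppose that the functions
$$\phi_a=\frac{\eta-a}{\eta'-\bar a},\qquad a\in D,$$
generate a subgroup of rank at most $n$ in $E^*/\Qb^*$. Then some circle contains all but at most $2n+2$ points of $D$.
\end{lemma}

\head{Proof :} Work on a normal projective model of $E$. Let $Z_a$ and $Z'_a$ be the divisors of zeros of $\eta-a$ and $\eta'-\bar a$. The divisors of poles of these functions do not depend on $a$. Hence the divisors $Z_a-Z'_a$ span a $\Q$-vector space of dimension at most $n+1$.

We can therefore choose at most $n+1$ prime divisors such that every nonzero element of this space involves one of them. A prime divisor occurs in at most one $Z_a$ and at most one $Z'_a$. So the set $D'$ of those $a$ with $Z_a=Z'_a$ omits at most $2n+2$ points of $D$. It remains to show that $D'$ lies on a circle, and we may assume that it has at least three points.

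For distinct $a,b\in D'$, the functions $(\eta-a)/(\eta-b)$ and $(\eta'-\bar a)/(\eta'-\bar b)$ have the same divisor, so their ratio is constant. Thus $\eta'=\mu(\eta)$ for a M\"obius transformation $\mu$ over $\Qb$, and neither function is constant. For any $a\in D'$, restriction to a component of $Z_a=Z'_a$ gives $\mu(a)=\bar a$.

The anti-holomorphic automorphism $w\mapsto\overline{\mu(w)}$ of $\PP^1(\C)$ therefore fixes $D'$ pointwise. It agrees at three points of $D'$ with the reflection in the circle through them, and so equals that reflection. Hence $D'$ lies on this circle.

\vspace{3mm}

We next use Laurent's theorem [L]: an irreducible closed subvariety of ${\mathbb G}_m^N$ over $\Qb$ which meets a group of finite rank in a Zariski dense set is a translate of a subtorus.

\begin{prop} Let $K\subset\Qb$ have degree $d$. Let $f\in K[T]$ be monic and separable, let $F=K[T]/(f)$, and let $\theta\in F$ be the class of $T$. With $S,U,\nu$ as above, suppose that
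\begin{equation}
\mbox{every circle in $\C$ misses more than $2(d+\nu+2)$ roots of $f$.}
\end{equation}
Then there is a finite set $Z\subset\Qb$ with the following property. If $p\notin S$, $y\in K\otimes\Q_p$, and $y-\theta$ lies in the closure of $U$ in $(F\otimes\Q_p)^*$, then for every embedding $\iota:\Qb\to\Qb_p$ the image of $y$ in $\Qb_p$ belongs to $\iota(Z)$.
\end{prop}

\head{Proof :} Let $D$ be the set of roots of $f$, and put $e=y-\theta$. Identify $a\in D$ with the element of $\Sigma$ which is the inclusion on $K$ and sends $\theta$ to $a$. Given $\iota$, let $\eta$ and $\eta'$ be the images of $y$ in $\Qb_p$ under the inclusion of $K$ and under its complex conjugate. For the element $\tau$ corresponding to $a$,
$$e_\tau/e_{\bar\tau}=\frac{\eta-a}{\eta'-\bar a}=\phi_a(\eta,\eta').$$

All the $e_\tau$, for $\tau\in\Sigma$, lie in the field generated over $\Qb$ by the $d$ images of $y$. So $t\leq d$. If $\eta$ were transcendental, proposition 1$(a)$ and lemma 4 would give a circle missing at most $2(\nu+d)+2$ points of $D$, contrary to (4). Thus $\eta$ is algebraic. As $\iota$ was arbitrary, all the images of $y$ are algebraic, and $t=0$.

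Let $M_D=M\cap\Z^D$. It has corank at most $\nu$ in $\Z^D$. By proposition 1$(b)$, the pair $(\eta,\eta')$ belongs to the set $\cal Z$ of those points of $(\Qb-D)\times(\Qb-\bar D)$ at which
$$\prod_{a\in D}\phi_a^{m_a}\in\Gamma\quad\mbox{for all } m\in M_D.$$
This set depends neither on $p$ nor on $\iota$, so it is enough to show that it is finite.

If it is not, it meets some irreducible variety $C$ of dimension 1 or 2 in a Zariski dense set. The monomials in the $\phi_a$ given by a basis of $M_D$ map $C$ to a torus. By Laurent's theorem, the closure of the image is a translate of a subtorus, of dimension at most 2. These monomials therefore generate a group of rank at most 2 in $\Qb(C)^*/\Qb^*$, and the $\phi_a$ generate one of rank at most $\nu+2$. Lemma 4 gives a circle missing at most $2(\nu+3)$ points of $D$, again contrary to (4).

\section{Schanuel's conjecture implies theorem 2}

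By lemma 2, theorem 2 is a consequence of the following proposition.

\begin{prop} Let $s$ be a section of $X$ over $K$ of finite support. Suppose that for almost all $v$, $s_v$ lies over a point $x_v\in\PP^1(K_v)$. Then some finite subscheme of $\PP^1_K$ contains $x_v$ for almost all $v$.
\end{prop}

\head{Proof :} The hypotheses persist under finite extensions of $K$, and it suffices to prove the conclusion over such an extension. So we may assume that $K\subset\Qb$ is Galois over $\Q$, of degree $d$, and that $s$ lifts to the \'etale double cover
$$X_1=\PP^1-\{0,1,2,\infty\}\longrightarrow X,\qquad x=(z-1)^2.$$
We denote lifts of $s$ by the same letter.

Fix a finite set $S$ of primes, containing 2, such that the ring of $S$-integers of $K$ is a principal ideal domain. We also require that at every $v$ not above $S$ the point $x_v$ is defined, and that $\kappa_s(x)$ and $\kappa_s(1-x)$ have valuation 0. Lemma 3, applied to
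$$x(1-x)=-z(z-1)^2(z-2),$$
shows that $\ord_v\,\kappa_s(z)=0$ for all these $v$.

Call a prime $p\notin S$ {\it good} if $x_v\in X(K_v)$ for all $v|p$. We claim that there is a finite set $Z_1\subset X(\Qb)$ containing $x_v$, under every embedding $\Qb\to\Qb_p$ inducing $v$, for almost all places $v$ above good primes $p$. This is vacuous if there are only finitely many good primes. Otherwise, let $q$ be a large good prime.

By the choice of $S$, the image of $\kappa_s(z)$ in $K^*/K^{*q}$ is represented by an $S$-unit $\alpha$. The $\mu_q$-torsor $\alpha y^q=z$ over $X_1$ becomes trivial when pulled back by $s$, so $s$ lifts to it. This cover is the curve ${\mathbb A}^1-\{yf(y)=0\}$, where
$$f(y)=(y^q-\alpha^{-1})(y^q-2\alpha^{-1}).$$
Let $F,\theta,U,\nu$ be attached to $f$ and $S$ as in proposition 2.

We first verify (4). The roots of $f$ lie on two distinct circles, $q$ on each, so any circle misses at least $q-2$ of them. Let $v$ be above $S$. A polynomial $y^q-b$, with $b\in K_v^*$, is either irreducible or has a root in $K_v$. In the second case its remaining irreducible factors have degree equal to the order of $Nv$ modulo $q$, which is at least $\log q/\log Nv$. Therefore
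$$\nu\leq\sum_{v|S}2\Bigl(1+\frac{q\log Nv}{\log q}\Bigr).$$
Since $K$ and $S$ were fixed before $q$, we have $q-2>2(d+\nu+2)$ for large $q$. We fix such a $q$.

Restricting $s$ to the absolute Galois groups of the factors of $F$, we obtain a class
$$\kappa_s(y-\theta)\in\varprojlim_m F^*/F^{*m}.$$
It has valuation 0 at every place not above $S$. To see this, apply lemma 3 to $x(1-x)$, viewed as a polynomial in $y$, over a splitting field over $K_v$. If $v$ does not divide $q$, the roots of $yf(y)$ have distinct reductions. If $v|q$, the local point is not a cusp, because $q$ is good.

Let $h$ be the product of the class numbers of the factors of $F$, and let $m\geq1$. Represent $\kappa_s(y-\theta)$ modulo $mh$-th powers by $\beta\in F^*$. The valuations of $\beta$ outside $S$ are divisible by $mh$, so $\beta\in\epsilon_mF^{*m}$ for some $\epsilon_m\in U$.

Now let $p$ be good. For $v|p$, the lift of $s_v$ lies over a point $y_v\in K_v$ with $x_v=(\alpha y_v^q-1)^2$. Put $y_p=(y_v)_{v|p}\in K\otimes\Q_p$. The localisation of $\kappa_s(y-\theta)$ at $p$ is the class of $y_p-\theta$. Hence $y_p-\theta$ is a unit of $F\otimes\Q_p$, and $(y_p-\theta)/\epsilon_m$ is the $m$-th power of a unit. Taking $m=n!$ with $n\to\infty$, we find that $y_p-\theta$ lies in the closure of $U$. Proposition 2 now proves the claim.

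It remains to deal with the primes $p\notin S$ which are not good. For such a $p$, some $v'|p$ has $x_{v'}\in\{0,1,\infty\}$. One of the three functions
$$u=1-x,\qquad u=x,\qquad u=1-1/x$$
takes the value 1 there, so $\kappa_s(u)$ vanishes at $v'$. The group $\Gal(K/\Q)$ acts on $\varprojlim K^*/K^{*m}$, and is transitive on the places above $p$. So at every $v|p$, some conjugate $\sigma\kappa_s(u)$ vanishes.

Let $L/K$ be a finite extension containing $Z_1$. We have shown that at almost every place of $L$, one of the finitely many classes
$$\kappa_s(x)-\kappa(a)\quad(a\in Z_1),\qquad\qquad \sigma\kappa_s(u)\quad(\sigma\in\Gal(K/\Q))$$
vanishes, where $u$ runs over the three functions above. By lemma 1, one of these classes is torsion over $L$. If it is $\sigma\kappa_s(u)$, then it is torsion over $K$ by corestriction, and so is $\kappa_s(u)$.

In either case, $\kappa_s(u)=\kappa(\beta)$ over $L$ for one of the three functions $u$ and some $\beta\in L^*$. So for almost all $v$, either $x_v$ is a cusp, or $u(x_v)=\beta$ in $L_w$ for $w|v$. This proves the proposition, and with it theorem 2.

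\head{Proof of corollary 1 :} Let $v$ be any place. Consider the covers $X_H$ of $X$ over $K_v$ attached to $s_v$ as in section 2. For small $H$, the curve $X_H^c$ has genus at least 2 and has a section, so it has a $K_v$-point by [O1]. The spaces $X_H^c(K_v)$ are compact, so their inverse limit is non-empty. Thus $s_v$ is geometric or cuspidal, and theorem 2 applies.

\head{Proof of corollary 2 :} The hypothesis implies that $Y$ is hyperbolic. By the theorem of [HS] recalled in the introduction, there is a section $s$ of $Y$ such that $s_v$ lies over $y_v$ for every $v$. Over a suitable finite extension of $K$, the cover $Y'\to Y$ and the map $\psi:Y'\to X$ are defined, and $s$ lifts to a section $s'$ of $Y'$.

The local points $y'_w$ of $s'$ lie above the $y_v$. They are integral for almost all $w$, since $Y'\to Y$ is finite. So $\psi(y'_w)$ and $1-\psi(y'_w)$ are units for almost all $w$, and the image of $s'$ under $\psi$ has finite support. By proposition 3, almost all the $\psi(y'_w)$ lie in a finite subscheme. As $\psi$ has finite fibres, the same holds for the $y_v$.

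By lemma 2, $s$ lies over a rational point $y$ which equals $y_v$ for almost all $v$. In particular $y\in Y(K)$. Distinct points of a hyperbolic curve over a $p$-adic field give distinct sections, cf. [S1], so $y_v=y$ for every finite $v$.

\section{Abelian analogue}

One may ask whether abelian descent is already enough. For hyperbolic curves of genus 0 this is a conjecture of Harari and Voloch [HV], related to Skolem's conjecture on exponential equations. For the curve ${\mathbb A}^1-\{f=0\}$, it predicts the conclusion of the next theorem whenever $f$ has degree at least 2. Proposition 2 gives it when the roots of $f$ are far from lying on one circle.

\begin{thm} Assume conjecture 2, and let $K,f,F,\theta,S,U$ be as in proposition 2, with (4) satisfied. Let $y\in\prod_{p\notin S}K\otimes\Q_p$. If $y-\theta$ lies in the closure of $U$ in $\prod_{p\notin S}(F\otimes\Q_p)^*$, then $y\in K$ and $y-\theta\in U$.
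\end{thm}

\head{Proof :} Let $a$ be a root of $f$. Let $L/K$ be a finite Galois extension containing $a$ and the set $Z$ of proposition 2. The closure of $U$ is the image of its profinite completion. So there is a class $b\in H^1(L,\Zh(1))$ whose restriction at each place $w$ not above $S$ is $\kappa(y_v-a)$, where $w|v$.

By proposition 2, at each such $w$ one of the classes $b-\kappa(z-a)$, with $z\in Z$ and $z\neq a$, vanishes. By lemma 1, $b=\kappa(\beta)$ for some $\beta\in L^*$. Thus $y_v=a+\beta$ in $L_w$ for all these $w$. The element $a+\beta$ is then fixed by almost all decomposition groups, so it lies in $K$. Finally, $y-\theta$ is a unit outside $S$, and hence belongs to $U$.

\head{Example 2:} Take $K=\Q$ and $S$ empty. Let $f\in\Z[T]$ be monic and separable of degree at least 10, with no four roots on a circle. Suppose that for every $m\geq1$ there is an integer $y$ such that $y-\theta$ is congruent modulo $m{\cal O}_F$ to a unit of ${\cal O}_F$. By compactness and theorem 3, the equation $f(y)=\pm1$ then has a solution in $\Z$.

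\vspace{3mm}

Condition (4) never holds for $X$ itself, since any three points lie on a circle. This is why the covers of section 4 were needed, and our method leaves the conjecture of Harari and Voloch open for $X$.

\end{document}
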